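# The connectedness of the moduli of semistable torsion sheaves on projective space

Claude

*Autonomous unpublished manuscript*

## Introduction

The moduli space $\mathbf M^n_{p(t)}$ of Gieseker-semistable sheaves on $\mathbb P^n$ with Hilbert polynomial $p(t)$ goes back to Gieseker and Maruyama in the torsion-free case. Simpson (1994) [15] extended the construction to sheaves whose support has any dimension $k$. For $k<n$, that is for torsion sheaves, these projective schemes compactify families of subvarieties of $\mathbb P^n$ carrying a vector bundle, and they are usually reducible. Next to $\mathbf M^n_{p(t)}$ there is the stack $\mathcal M^n_{p(t)}$ of all slope-semistable sheaves with the same Hilbert polynomial. The two parametrize the same sheaves when $k=1$, and also when the multiplicity and the degree prescribed by $p(t)$ are coprime.

The basic global property of the Hilbert scheme of $\mathbb P^n$ is its connectedness, due to Hartshorne (1966) [5]. Pardue (1996) [11] extended this theorem to the Quot schemes of a sum of line bundles, and Ramkumar (2026) [12] showed that it fails for some other vector bundles. The proofs of Hartshorne and Pardue deform every quotient to a lexicographic one, which in general is neither pure nor semistable. They therefore leave open whether the moduli of semistable sheaves are connected.

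To our knowledge, answers have been available only in special cases. Le Potier (1993) [10] proved irreducibility for one-dimensional sheaves on $\mathbb P^2$. On $\mathbb P^3$, the components of some spaces of one-dimensional sheaves of multiplicity at most four were described by Freiermuth and Trautmann (2004) [4], by Choi, Chung and Maican (2016) [3], and by Jardim, Maican and Tikhomirov (2017) [9]. For two-dimensional sheaves on $\mathbb P^3$, Schmidt (2021) [14] proved irreducibility when the third Chern character is maximal. A recent account of the question in positive rank is given in [1].

In this paper we prove that, in characteristic zero, **the stack $\mathcal M^n_{p(t)}$ is connected, if non-empty, for every $n$ and every polynomial $p(t)$ of degree $k$ with $1\le k<n$** (Theorem 4.3). In particular, Simpson's space is connected in every dimension $k<n$ whenever multiplicity and degree are coprime (Corollary 4.4). When $k\ge2$ and they are not coprime, the Gieseker-semistable sheaves form an open substack, whose connectedness we do not prove.

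In Section 1 we recall the background, and we describe a torsion sheaf as a sheaf $E$ on $\mathbb P^k$ together with twisted endomorphisms. In Section 2 we study sheaves fixed by the Borel group. We show that the action of the Lie algebra produces new twisted endomorphisms of $E$. They deform the sheaf into one with a semistable one-dimensional linear section, which in turn degenerates to a subsheaf of a cone.

In Section 3 we combine this with Hartshorne's distractions, working at a point of lowest weight for a one-parameter subgroup. The idea of attacking connectedness through such points is familiar from Hitchin's work on Higgs bundles [6]. The outcome is that every semistable sheaf can be deformed to one of a very special kind, which we call tight. Finally, in Section 4 we connect tight sheaves to each other by Pardue's theorem and by an explicit exchange of line bundles.

## 1. Semistable sheaves

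In this section we fix the notation and collect the known results that we need. The ground field $\mathbb K$ is algebraically closed of characteristic $0$. We fix $1\le k<n$, set $m=n-k$, and write
$$\mathbb P^n=\operatorname{Proj}\mathbb K[z_1,\dots,z_m,x_0,\dots,x_k],\qquad \mathbb P^k=\operatorname{Proj}\mathbb K[x].$$
We regard $\mathbb P^{k+1}$ as the subspace $z_2=\dots=z_m=0$ of $\mathbb P^n$, and on it we write $z=z_1$.

**Definition 1.1.** Let $F$ be a coherent sheaf of dimension $k$ on $\mathbb P^n$, with Hilbert polynomial
$$p(t)=d\binom{t+k}{k}+\delta\binom{t+k-1}{k-1}+(\text{terms of degree}<k-1).$$
We call $d$ the *multiplicity*, $\delta$ the *degree* and $\mu(F)=\delta/d$ the *slope* of $F$. The sheaf is *semistable* if it is pure and $\mu(F')\le\mu(F)$ for all $0\ne F'\subset F$. It is *stable* if, moreover, the inequality is strict whenever $F'$ has smaller multiplicity.

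Thus these words always refer to the slope, unless Gieseker is named. We use the following standard facts [8, Sections 1.6, 2.3, 4.3].

- Stable sheaves are Gieseker-stable, hence simple. Gieseker-semistable sheaves are semistable. A pure sheaf has a unique maximal subsheaf of maximal slope.
- Semistability is open in flat families, by Grothendieck's lemma as in [8, Proposition 2.3.1].
- $\mathbf M^n_{p(t)}$ is a projective good quotient of an open subscheme $R$ of a Quot scheme, which carries a family of all Gieseker-semistable sheaves. The map $R\to\mathbf M^n_{p(t)}$ is a principal bundle over the Gieseker-stable locus.

The last construction is compatible with changes of coordinates. Hence $\mathbf M^n_{p(t)}$ embeds equivariantly in the projective space of a representation of $\mathrm{GL}(n+1)$.

**Definition 1.2.** Let $\sim$ be the smallest equivalence relation on semistable sheaves for which the closed fibers of a flat family of semistable sheaves, over a connected scheme of finite type, are all equivalent. If $F\sim F'$, we say that $F$ and $F'$ are *joined*.

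**Remark 1.3.** By openness, two semistable fibers of *any* flat family over an irreducible base are joined. For instance, an extension of semistable sheaves $F_1,F_2$ of equal slope is joined to $F_1\oplus F_2$. If $F_i\sim F_i'$, then also $F_1\oplus F_2\sim F_1'\oplus F_2'$.

We next recall the spectral correspondence (cf. [2]). Let $E$ be a coherent sheaf on $\mathbb P^k$ and let $\varphi_1,\dots,\varphi_m:E\to E(1)$ be commuting maps. Letting $z_j$ act by $\varphi_j$, we obtain a sheaf $(E,\varphi_1,\dots,\varphi_m)$ on $\mathbb P^n$. Every sheaf whose support misses $\{x_0=\dots=x_k=0\}$ arises in this way from its direct image $E$, and the same holds for flat families.

The two sheaves have the same cohomology in every twist. The sheaf on $\mathbb P^n$ is pure of dimension $k$ exactly when $E$ is torsion-free, and its subsheaves are the subsheaves of $E$ invariant under the $\varphi_j$. Its multiplicity and degree are the rank and the degree of $E$. A single map $\varphi$ gives a sheaf $(E,\varphi)$ on $\mathbb P^{k+1}$. Since $\operatorname{Hom}(E,E(1))$ is a vector space, Remark 1.3 gives
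$$(E,\varphi)\sim(E,\psi)\quad\text{whenever both are semistable.}\tag{1}$$

A pure sheaf $F$ is contained in at most one Cohen–Macaulay sheaf $F^h$ of pure dimension $k$ with $\dim F^h/F\le k-2$. Indeed $F^h=j_*j^*F$, where $j$ is the inclusion of the complement of any sufficiently large closed set of dimension at most $k-2$. When $F^h$ exists, we set $Q(F)=F^h/F$. If $F=(E,\varphi)$ and $E^{\vee\vee}$ is locally free, then $F^h=(E^{\vee\vee},\varphi)$.

**Lemma 1.4.** *Let $E$ be torsion-free, with $E^{\vee\vee}=L_1\oplus\dots\oplus L_d$ a sum of line bundles. Suppose that $\varphi:E\to E(1)$ maps each $L_i$ to $L_{i+1}(1)$, with indices modulo $d$, through forms whose product is $x_0^{d-1}x_1$. Then $(E,\varphi)$ is stable.*

*Proof.* The characteristic polynomial $z^d-x_0^{d-1}x_1$ of $\varphi$ is irreducible. Hence there is no invariant subsheaf of rank strictly between $0$ and $d$. ∎

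**Theorem 1.5** (Pardue [11]; see also [7] and [12, Introduction]). *Let $V$ be a sum of line bundles on $\mathbb P^l$, and let $\mathcal O(b)$ be a summand of smallest degree. Every non-empty Quot scheme of $V$ with fixed Hilbert polynomial is connected. If the polynomial has degree less than $l$, this Quot scheme contains a quotient of the form $V\to\mathcal O(b)\to\mathcal O_Y(b)$, with $Y\subsetneq\mathbb P^l$ a closed subscheme.*

The quotient in the last sentence is the lexicographic one.

## 2. Borel-fixed sheaves

In this section we show how to deform a sheaf with many symmetries to a subsheaf of a cone.

Order the variables as $z_1,\dots,z_m,x_0,\dots,x_k$. Let $B$ be the Borel group of the substitutions sending each variable to a combination of itself and the previous ones. The irreducible $B$-invariant closed subsets of $\mathbb P^n$ are the linear spaces defined by initial segments of this list.

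**Definition 2.1.** A sheaf is *Borel-fixed* if it is endowed with a $B$-linearization.

A semistable Borel-fixed sheaf $F$ is supported on $\{z_1=\dots=z_m=0\}$, so it has the form $(E,\varphi_1,\dots,\varphi_m)$. The Lie algebra of $B$ acts on the module $\bigoplus_{t\ge0}H^0(F(t))$ and on its localizations, and it satisfies the Leibniz rule. For each variable $w$, we denote by $e_w$ the action of $w\,\partial/\partial w$, which is diagonalizable with integer eigenvalues. For $1\le i\le k$, we denote by $D_i$ the action of $x_0\,\partial/\partial x_i$.

**Lemma 2.2.** *Suppose that every sheaf joined to $F$ is stable. Then these sheaves form a closed $\mathrm{GL}(n+1)$-invariant subset $\mathcal N$ of $\mathbf M^n_{p(t)}$. Every non-empty closed $B$-invariant subset of $\mathcal N$ contains a Borel-fixed sheaf.*

*Proof.* The points of $R$ whose sheaf is joined to $F$ form a union of connected components. This set is closed and invariant, so its image $\mathcal N$ is closed. It is $\mathrm{GL}(n+1)$-invariant because the group is connected.

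By Borel's fixed point theorem, the given subset contains a point $[G]$ fixed by $B$. As $G$ is simple, the pairs $(g,\ G\xrightarrow{\sim}g^*G)$ form an algebraic group $\widetilde B$, which is a central extension of $B$ by $\mathbb G_m$. This group is connected and solvable. Its unipotent radical maps isomorphically onto that of $B$, and an extension of a torus by $\mathbb G_m$ splits. Hence $\widetilde B\to B$ has a homomorphic section, which is a linearization of $G$. ∎

**Proposition 2.3.** *Let $F=(E,\varphi_1,\dots,\varphi_m)$ be semistable and Borel-fixed. There are a map $\theta:E\to E(1)$ and a line $\ell\subset\mathbb P^k$ such that:*

1. *$(E,\theta)$ is semistable and joined to $F$;*
2. *$E$ is locally free along $\ell$, and the one-dimensional sheaf $(E|_\ell,\theta|_\ell)$ is semistable.*

*Proof.* For $s\in\mathbb K$, consider the operators of degree one
$$\theta_i=x_0e_{x_i}-x_iD_i\quad(1\le i\le k),\qquad \zeta_j=z_j+s\,x_0e_{z_j}\quad(1\le j\le m).$$
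We have $[\theta_i,x_i]=x_0x_i-x_ix_0=0$, and $\theta_i$ commutes with every other variable. The $\zeta_j$ commute with $x_0,\dots,x_k$. So all these operators define maps $E\to E(1)$.

They also commute with each other. This is clear for the $\zeta_j$. Moreover $\theta_i$ commutes with all the variables, with the $e_{z_j}$, and with $e_{x_l}$ and $D_l$ for $1\le l\le k$, $l\neq i$.

As $s$ varies, the sheaves $(E,\zeta_1,\dots,\zeta_m)$ form a flat family with fiber $F$ at $s=0$. Fix $s\ne0$ such that the fiber is semistable, and hence joined to $F$.

The $D_i$ generate the group of translations of $U=\{x_0\ne0\}\subset\mathbb P^k$, which acts simply transitively. Therefore
$$E|_U=\mathcal O_U\otimes W,$$
where $W$ is the $d$-dimensional space of sections killed by all the $D_i$. This space is preserved by the $e_w$ and by the nilpotent operators $\nu_j=z_j/x_0$. On $W$ we have
$$\theta_i/x_0=e_{x_i},\qquad \zeta_j/x_0=\nu_j+se_{z_j}=\exp(-\nu_j/s)\,se_{z_j}\exp(\nu_j/s).$$
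These are commuting diagonalizable endomorphisms of $W$. Let $\theta$ be a general linear combination of the $\theta_i$ and the $\zeta_j$. Then $\theta/x_0$ separates the joint eigenspaces, so each $\theta_i/x_0$ and each $\zeta_j/x_0$ is a polynomial in $\theta/x_0$.

(1) By the last remark, a saturated $\theta$-invariant subsheaf of $E$ is invariant under all the $\zeta_j$. Hence $(E,\theta)$ is semistable. The $m$-tuples of elements in the span of the $\theta_i$ and the $\zeta_j$ give a flat family over an affine space. It contains both $(E,\zeta_1,\dots,\zeta_m)$ and $(E,\theta,0,\dots,0)$, so these sheaves are joined.

(2) Let $\ell=\{x_1=\dots=x_k\}$, and let $T$ be the torus scaling $x_1,\dots,x_k$. The line meets the hyperplane $\{x_0=0\}$ in a point of its dense $T$-orbit. A torsion-free sheaf is locally free at the generic point of that hyperplane. Thus a $T$-linearized torsion-free sheaf which is locally free on $U$ is locally free along $\ell$. This applies to $E$.

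Let $G\subset E|_\ell$ be the maximal $\theta$-invariant subsheaf of maximal slope. The translations along $\ell$ commute with $\theta$, so by uniqueness they preserve $G$. It follows that $G|_{\ell\cap U}=\mathcal O\otimes W'$ for a subspace $W'\subset W$. This subspace is invariant under $\theta/x_0$, hence under $e_{x_1},\dots,e_{x_k}$, hence under $T$.

Let $E'\subset E$ be the saturated subsheaf extending $\mathcal O_U\otimes W'$. It is invariant under $\theta$ and under $T$. By the first paragraph, $E/E'$ is locally free along $\ell$, so $E'|_\ell=G$. Therefore $\mu(G)=\mu(E')\le\mu(E)$ by (1). ∎

**Proposition 2.4.** *Let $E$ be torsion-free and locally free along a line $\ell$, with $E|_\ell\simeq\bigoplus\mathcal O_\ell(a_i)$. Suppose that $(E|_\ell,\theta|_\ell)$ is semistable.*

1. *There is a flat family over $\mathbb A^1$ whose fibers over $s\ne0$ are projectively equivalent to $(E,\theta)$, and whose special fiber $(E_0,\theta_0)$ is semistable with $E_0^{\vee\vee}\simeq\bigoplus\mathcal O(a_i)$.*
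2. *If $h^k(E(t))=h^k(E_0(t))$ for all $t$, then $E^{\vee\vee}\simeq\bigoplus\mathcal O(a_i)$.*

*Proof.* There is nothing to prove for $k=1$. For $k\geq 2$, choose coordinates in this proof so that $\ell=\{x_2=\dots=x_k=0\}$, and let $\Sigma=\{x_0=x_1=0\}$.

(1) Let $j:\Omega\hookrightarrow\mathbb P^k\times\mathbb A^1$ be the complement of $\Sigma\times\{0\}$, and consider
$$\rho:\Omega\to\mathbb P^k,\qquad (x,s)\mapsto(x_0:x_1:sx_2:\dots:sx_k).$$
The map $\rho$ is flat where $s\ne0$, and it sends the special fiber to $\ell$. So $\rho^*E$ is torsion-free, and it is locally free along the special fiber. Since the complement of $\Omega$ has codimension three, $\mathcal E=j_*\rho^*E$ is coherent and torsion-free, hence flat over $\mathbb A^1$. The map $\theta$ induces $\mathcal E\to\mathcal E(1)$.

By left exactness of $j_*$, the fiber $E_0=\mathcal E/s\mathcal E$ embeds in
$$j_*(\rho^*E|_{s=0})=\bigoplus\mathcal O(a_i),$$
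with equality outside $\Sigma$. The restriction of $(E_0,\theta_0)$ to any line missing $\Sigma$ is isomorphic to $(E|_\ell,\theta|_\ell)$. A destabilizing subsheaf would remain destabilizing on a general line, so $(E_0,\theta_0)$ is semistable.

(2) By Serre duality, the hypothesis reads
$$h^0(E^\vee(t))=\sum_i h^0(\mathcal O(t-a_i))\quad\text{for all }t.$$
Filter $H^0(E^\vee(t))$ by the order of vanishing along $\ell$. The $q$-th graded piece embeds in
$$H^0(E^\vee|_\ell(t-q))\otimes\mathbb K[x_2,\dots,x_k]_q .$$
The dimensions of these spaces add up to $\sum_i h^0(\mathcal O(t-a_i))$, so all the embeddings are onto. For $q=0$, this lets us lift the splitting of $E^\vee|_\ell$ to a map $\bigoplus\mathcal O(-a_i)\to E^\vee$. Its determinant is a non-zero constant. It is therefore an isomorphism in codimension one between reflexive sheaves, hence an isomorphism. ∎

## 3. Tight sheaves

We now introduce the sheaves that play the role of Hartshorne's tight fans [5], and we prove that every semistable sheaf is joined to one of them.

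**Definition 3.1.** A semistable sheaf $F=(E,\varphi)$ on $\mathbb P^{k+1}$ is *tight* if $V=E^{\vee\vee}$ is a sum of line bundles and $Q(F)$ is annihilated by $z$ and $x_0$, that is,
$$\varphi(V)\subset E(1),\qquad x_0V\subset E(1).$$

A direct sum of tight sheaves of equal slope is tight. The next lemma is a version for modules of the distraction of a monomial ideal [5, 11].

**Lemma 3.2.** *Let $k\ge2$, and let $F=(E,\varphi)$ be a semistable Borel-fixed sheaf on $\mathbb P^{k+1}$ such that $E^{\vee\vee}$ is a sum of line bundles. There is a flat family $F_s$ over $\mathbb A^1$, with $F_0\simeq F$, having the following properties.*

1. *Every $F_s^h$ exists, and $h^k(F_s(t))=h^k(F(t))$ for all $t$.*
2. *There are polynomials $f,g\in\mathbb K[X]$ such that, over $\mathbb K(s)$ and on the chart $x_k=1$, the sheaf $Q(F_s)$ is annihilated by $z-sf(x_1/s)$ and by $x_0-sg(x_1/s)$.*

*Proof.* Represent $0\to F\to F^h\to Q(F)\to0$ by an exact sequence of finitely generated $B$-equivariant graded modules, whose middle term is free over $\mathbb K[x]$.

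The sheaf $Q(F)$ is Borel-fixed of dimension at most $k-2$, so it is supported in $\{z=x_0=x_1=0\}$. Let $N$ be its module of sections on the chart $x_k=1$. Then $z^\kappa N=x_0^\kappa N=x_1^\kappa N=0$ for some $\kappa\geq 1$. In particular, the eigenvalues of $e_z$ and $e_{x_0}$ on $N$ lie in a finite set $I\subset\mathbb Z$. Choose an integer $c$ such that $(i,j)\mapsto i+cj$ is injective on $I\times I$.

On each of the three modules, let $z,x_0,x_1$ act by
$$z'=z+sx_ke_z,\qquad x_0'=x_0+sx_ke_{x_0},\qquad x_1'=x_1+z'+cx_0',$$
and leave the other variables unchanged. These operators commute. The new modules are still generated by the old multihomogeneous generators, by induction on the degree in $z$ and $x_0$. We obtain an exact sequence of flat families over $\mathbb A^1$, and we call the first one $F_s$. The sheaf $F_0$ is the transform of $F$ by an element of $B$, so $F_0\simeq F$.

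(1) A multihomogeneous basis of the middle module is also a basis over $\mathbb K[x_0',x_1,\dots,x_k]$, because the change of monomial basis is unitriangular. So the middle sheaf remains Cohen–Macaulay, with the same cohomology. The third sheaf keeps its Hilbert polynomial, so it has dimension at most $k-2$ and does not affect $H^k$.

(2) Put $x_k=1$. On $N\otimes\mathbb K(s)$, the operators $z'$ and $x_0'$ are conjugate to $se_z$ and $se_{x_0}$, as in the proof of Proposition 2.3. Hence they are simultaneously diagonalizable, with eigenvalues $(si,sj)$, $i,j\in I$. On the corresponding eigenspace, $x_1'/s=i+cj+x_1/s$. Choose $f,g$ with
$$f\equiv i,\qquad g\equiv j\pmod{(X-i-cj)^\kappa}\qquad\text{for all }i,j\in I.$$
Then $z'=sf(x_1'/s)$ and $x_0'=sg(x_1'/s)$. ∎

**Theorem 3.3.** *Every semistable sheaf $F$ of dimension $k<n$ on $\mathbb P^n$ is joined to a tight sheaf.*

*Proof.* We argue by induction on the multiplicity.

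**Step 1. Reduction to stable sheaves on $\mathbb P^{k+1}$.** Suppose that some sheaf joined to $F$ is not stable. It is then an extension of two semistable sheaves of the same slope and smaller multiplicity, and we conclude by Remark 1.3 and induction.

So we may assume that every sheaf joined to $F$ is stable. By Lemma 2.2 and Proposition 2.3, $F$ is joined to a sheaf on $\mathbb P^{k+1}$. We may therefore assume $n=k+1$. Let $\mathcal N$ be as in Lemma 2.2.

**Step 2. Maximal cohomology.** For $G\in\mathcal N$, the set
$$\mathcal N_G=\{G'\in\mathcal N\mid h^k(G'(t))\ge h^k(G(t))\text{ for all }t\}$$
is closed and $\mathrm{GL}(k+2)$-invariant. By noetherianity one of these sets, say $\mathcal N_0$, is minimal. All its members have the same function $h^k$.

Let $(E,\varphi)\in\mathcal N_0$ be Borel-fixed. The sheaf $(E,\theta)$ of Proposition 2.3 has the same cohomology, so it lies in $\mathcal N_0$. The same is true of its specialization $(E_0,\theta_0)$ given by Proposition 2.4. By part (2) of that proposition, $E^{\vee\vee}$ is a sum of line bundles.

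For $k=1$ we have $E=E^{\vee\vee}$, and the proof is complete. From now on $k\ge2$.

**Step 3. A point of lowest weight.** Let $\lambda(\varepsilon)$ be the transformation multiplying the coordinates $z$ and $x_0$ of a point by $\varepsilon$. It acts on sheaves by direct image, that is, by multiplying the operators $z$ and $x_0$ by $\varepsilon$.

Embed $\mathcal N_0$ equivariantly in $\mathbb P(H)$, where $H$ is a representation spanned by $\mathcal N_0$. Let $H_0\subset H$ be the space of lowest $\lambda$-weight. The group $B$ preserves $\{z=x_0=0\}$, so its Lie algebra has no positive $\lambda$-weight. Hence $B$ preserves $H_0$.

The closed set $\mathcal N_0\cap\mathbb P(H_0)$ is non-empty, since it contains $\lim_{\varepsilon\to0}\lambda(\varepsilon)v$ for every $v\in\mathcal N_0$ with a non-zero component in $H_0$. By Lemma 2.2 it contains a Borel-fixed sheaf. We rename this sheaf $F=(E,\varphi)$, and we claim that it is tight. By Step 2, $V=E^{\vee\vee}$ is a sum of line bundles.

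Take $F_s$, $f$, $g$ as in Lemma 3.2. For $s$ near $0$, the sheaf $F_s$ lies in $\mathcal N_0$. Fix a positive integer $u\ge\deg f,\deg g$. Since $[F]\in\mathbb P(H_0)$, the curve $\lambda(s^u)[F_s]$ also tends to $[F]$ as $s\to0$.

Let $A=\mathbb K[[s]]$. Lifting this curve to $R$, we get a flat family $\mathcal F$ over $A$ with special fiber $F$. Its generic fiber $\mathcal F_\eta$ is geometrically isomorphic to $\lambda(s^u)_*F_s$. Hence, on the chart $x_k=1$, the sheaf $Q(\mathcal F_\eta)$ is annihilated by
$$z-s^{u+1}f(x_1/s),\qquad x_0-s^{u+1}g(x_1/s).\tag{2}$$
These polynomials have coefficients in $A$, and they reduce to $z$ and $x_0$ modulo $s$.

**Step 4. Passing to the limit.** The support of $\mathcal F$ misses the center of projection, because the support of $F$ does. So $\mathcal F=(\mathcal E,\Phi)$ with $\mathcal E$ flat over $A$.

The reduction modulo $s$ of the free $A$-module $\operatorname{Hom}(\mathcal E,\mathcal O(t))$ embeds in $\operatorname{Hom}(E,\mathcal O(t))$. By Serre duality and Lemma 3.2(1), the two spaces have the same dimension. Thus the inclusion $E\subset V$ lifts to a map $\mathcal E\to V\otimes A$. Being injective on the special fiber, this map is injective with $A$-flat cokernel $\mathcal Q$.

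Both fibers of $\mathcal Q$ have dimension at most $k-2$. Consequently $\Phi$ extends to $V\otimes A$, and the fibers of $(\mathcal Q,\Phi)$ are $Q(\mathcal F_\eta)$ and $Q(F)$. By flatness, the polynomials (2) annihilate $\mathcal Q$ on the chart $x_k=1$. So $z$ and $x_0$ annihilate $Q(F)$ on this chart.

Finally, the associated subvarieties of $Q(F)$ are $B$-invariant, so all of them contain the point $(0:\dots:0:1)$. Hence $Q(F)$ has no non-zero subsheaf supported in $\{x_k=0\}$, and $z$ and $x_0$ annihilate it everywhere. ∎

## 4. The connectedness of the moduli of semistable sheaves

It remains to join tight sheaves to each other. We call *type* of a tight sheaf $(E,\varphi)$ the list of the degrees of the summands of $V=E^{\vee\vee}$. Let $a$ be the largest degree and $a'$ the smallest. Removing one copy of each distinct degree from the type leaves a list $b_1\ge\dots\ge b_r$, whose length $r$ we call the *excess*. We also set $b_0=a$.

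For $c'\ge c-1$, we write $\mathcal O(c)\rightsquigarrow\mathcal O(c')$ for the map $\mathcal O(c)\to\mathcal O(c')(1)$ given by $x_0^{c'-c+1}$. We denote by $\Lambda\simeq\mathbb P^{k-1}$ the hyperplane $\{x_0=0\}$ of $\mathbb P^k$.

**Lemma 4.1.** *Let $(E,\varphi)$ be tight.*

1. *Every integer between $a'$ and $a$ occurs in its type.*
2. *It is joined to every tight sheaf with the same type and the same Hilbert polynomial.*
3. *It is joined to a tight sheaf whose direct image on $\mathbb P^k$ is*
$$\bigoplus_{c=a'}^{a-1}\mathcal O(c)\ \oplus\ \bigoplus_{i=0}^{r-1}\mathcal O(b_i)\ \oplus\ \mathcal I_Y(b_r),\tag{3}$$
*where $\mathcal I_Y\subset\mathcal O_{\mathbb P^k}$ is the ideal of a closed subscheme $Y\subsetneq\Lambda$, possibly empty.*

*Proof.* For $a'<c\le a$, let $V_{\ge c}$ be the sum of the summands of degree at least $c$. Its slope exceeds $\mu(E)$, so it is not $\varphi$-invariant. For reasons of degree, $\varphi$ must then have a non-zero constant component from a summand $\mathcal O(c)$ to a summand $\mathcal O(c-1)$. This proves (1). On $\mathbb P^1$ this observation is due to Rayan [13].

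Since $\varphi(V)\subset E(1)$, the restriction of $\varphi$ to that summand gives a map $\mathcal O(c-1)\to E$. It corresponds to a minimal generator of the free module $\bigoplus_tH^0(V(t))$. These generators have distinct degrees, so they are part of a basis. Therefore
$$V=C\oplus V',\qquad E=C\oplus E',\qquad C=\bigoplus_{c=a'}^{a-1}\mathcal O(c),\qquad V'=\bigoplus_{i=0}^r\mathcal O(b_i),$$
where $V'/E'$ is a quotient of $V'|_\Lambda$ of dimension at most $k-2$.

We now define a map $\psi:V\to V(1)$ that depends only on the type. If $a=a'$, let $\psi=0$. If $a>a'$, consider the cycle through all the summands
$$\mathcal O(b_0)\rightsquigarrow\mathcal O(a-1)\rightsquigarrow\dots\rightsquigarrow\mathcal O(a')\rightsquigarrow\mathcal O(b_r)\rightsquigarrow\dots\rightsquigarrow\mathcal O(b_0).$$
The last $r+1$ arrows, which are those ending in $V'$, have positive degrees adding up to $d>r+1$. So one of them has degree at least two. Replace one factor $x_0$ by $x_1$ in that arrow, and let $\psi$ be the sum of all the arrows.

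In both cases $\psi(V)\subset C(1)\oplus x_0V'$. Thus $\psi$ preserves $C\oplus E''$ for every $E''\subset V'$ such that $V'/E''$ is a quotient of $V'|_\Lambda$ with the Hilbert polynomial of $V'/E'$. All the sheaves $(C\oplus E'',\psi)$ are semistable. For $a>a'$ this is Lemma 1.4, and for $a=a'$ the bundle $V$ is itself semistable.

These sheaves are tight, and they form a flat family over a Quot scheme of $V'|_\Lambda$. By formula (1) we have $(E,\varphi)\sim(E,\psi)$. Parts (2) and (3) now follow from Theorem 1.5. ∎

**Lemma 4.2.** *A tight sheaf of excess $r\ge2$ is joined to a tight sheaf whose type is obtained by replacing $b_1,b_r$ with $b_1+1,b_r-1$.*

*Proof.* We may assume that $E$ has the form (3). Write
$$E=V''\oplus\mathcal O(b_1)\oplus\mathcal I_Y(b_r),\qquad V''=\bigoplus_{c=a'}^{a}\mathcal O(c)\oplus\bigoplus_{i=2}^{r-1}\mathcal O(b_i),$$
and set $q=b_1-b_r+1$. Since $x_0$ vanishes on $Y$, we can define on $\mathbb P^k\times\mathbb A^1$ the sheaf
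$$\mathcal W=\operatorname{coker}\Big(\mathcal O(b_r-1)\xrightarrow{(x_1^q,\,-x_0,\,s)}\mathcal O(b_1)\oplus\mathcal I_Y(b_r)\oplus\mathcal O(b_r-1)\Big).$$
It is flat over $\mathbb A^1$, because the map is injective on every fiber. Let $\iota_1:\mathcal O(b_1)\to\mathcal W$ and $\iota_3:\mathcal O(b_r-1)\to\mathcal W$ be induced by the first and the third summand. The formulas
$$\alpha(f,g,h)=x_0f+x_1^qg,\qquad\beta(f,g,h)=sg+x_0h$$
define maps $\alpha:\mathcal W\to\mathcal O(b_1+1)$ and $\beta:\mathcal W\to\mathcal O(b_r)$.

For $s\ne0$ the fiber of $\mathcal W$ is $\mathcal O(b_1)\oplus\mathcal I_Y(b_r)$. For $s=0$, the map $(\alpha,h)$ identifies it with
$$\mathcal J(b_1+1)\oplus\mathcal O(b_r-1),\qquad\mathcal J=(x_0)+x_1^q\,\mathcal I_Y .$$
The ideal $\mathcal J$ contains $x_0$ and is trivial in codimension one.

Set $\mathcal E=V''\oplus\mathcal W$, and consider the two chains
$$\mathcal W\xrightarrow{\alpha}\mathcal O(b_1+1)\rightsquigarrow\mathcal O(a)\rightsquigarrow\dots\rightsquigarrow\mathcal O(a')\rightsquigarrow\mathcal O(b_r-1)\xrightarrow{\iota_3}\mathcal W,$$
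$$\mathcal W\xrightarrow{\beta}\mathcal O(b_r)\rightsquigarrow\mathcal O(b_{r-1})\rightsquigarrow\dots\rightsquigarrow\mathcal O(b_1)\xrightarrow{\iota_1}\mathcal W.$$
In the first chain, the degrees between $a$ and $a'$ descend one at a time. The line bundles which are neither first nor last in their chain are exactly the summands of $V''$. The last arrow $\rightsquigarrow$ of the second chain has positive degree, and in it we replace one factor $x_0$ by $x_1$.

Each arrow $\rightsquigarrow$, composed with those of $\alpha,\beta,\iota_1,\iota_3$ that are adjacent to it, gives a map $\mathcal E\to\mathcal E(1)$. Let $\Phi$ be the sum of these maps.

At $s=0$ the double dual of $\mathcal E_0$ is $V''\oplus\mathcal O(b_1+1)\oplus\mathcal O(b_r-1)$. On it:

- $\alpha$ is the projection onto $\mathcal O(b_1+1)$, and $\iota_1$ is multiplication by $x_0$ into this summand;
- $\iota_3$ is the inclusion of $\mathcal O(b_r-1)$, and $\beta$ is $x_0$ times the projection onto it.

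So $\Phi_0$ permutes the $d$ summands cyclically, through monomials whose product is $x_0^{d-1}x_1$. By Lemma 1.4, $(\mathcal E_0,\Phi_0)$ is stable. It is tight, because $x_0\in\mathcal J$ and the only entry of $\Phi_0$ ending in $\mathcal O(b_1+1)$ is divisible by $x_0$.

For general $s$, the fiber $(\mathcal E_s,\Phi_s)$ is semistable and joined to the special one. Since $\mathcal E_s\simeq E$, it is also joined to the given sheaf, by formula (1). ∎

**Theorem 4.3.** *Let $p(t)$ have degree $k$, with $1\le k<n$. Any two semistable sheaves on $\mathbb P^n$ with Hilbert polynomial $p(t)$ are joined. In particular, the stack $\mathcal M^n_{p(t)}$ is connected whenever it is non-empty.*

*Proof.* By Theorem 3.3, it suffices to consider tight sheaves. By Lemma 4.1(1), only finitely many types have multiplicity $d$ and degree $\delta$. The exchange of Lemma 4.2 increases the sum of the squares of the degrees by $2(b_1-b_r+1)>0$. Hence, after finitely many exchanges, we reach a tight sheaf of excess at most one.

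Its type has the form
$$c,\ c+1,\ \dots,\ c+d-2,\ c+j\qquad\text{with }0\le j\le d-1,$$
where $j=d-1$ corresponds to excess zero. Adding the degrees gives
$$\delta=dc+\binom{d-1}{2}+j.\tag{4}$$
So $c$ and $j$ are determined by $p(t)$, and Lemma 4.1(2) concludes the proof. ∎

**Corollary 4.4.** *Let $1\le k<n$. If $\gcd(d,\delta)=1$, or if $k=1$, the moduli space $\mathbf M^n_{p(t)}$ is connected whenever it is non-empty.*

*Proof.* In these cases semistability coincides with Gieseker-semistability. Every family in Definition 1.2 therefore induces a morphism from its base to $\mathbf M^n_{p(t)}$. ∎

The proof also tells us when these spaces are non-empty.

**Corollary 4.5.** *Let $1\le k<n$, and define $c$ and $j$ by (4), with $0\le j<d$. Then $\mathcal M^n_{p(t)}$ is non-empty if and only if*
$$p(t)=\sum_{i=0}^{d-2}\binom{t+c+i+k}{k}+\binom{t+c+j+k}{k}-p_Y(t+c+j),$$
*where $p_Y$ is the Hilbert polynomial of a closed subscheme $Y\subsetneq\mathbb P^{k-1}$, possibly empty.*

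*Proof.* For the type reached in Theorem 4.3 we have $b_r=c+j$, so the formula is the Hilbert polynomial of the sheaf (3). Conversely, the map $\psi$ of Lemma 4.1 makes every such sheaf semistable. ∎

For $k=2$ and $n=3$ this is a sharp upper bound on the third Chern character. Such a bound for sheaves of rank zero was obtained by Schmidt [14] through tilt stability.

**Example 4.6.** Consider sheaves on quintic surfaces in $\mathbb P^3$ with
$$p(t)=5\binom{t+2}{2}+(t+1)+\gamma,\qquad \gamma\in\mathbb Z.$$
Here $d=5$ and $\delta=1$, so $c=-1$ and $j=0$. The space $\mathbf M^3_{p(t)}$ is non-empty exactly for $\gamma\le4$, and it is connected for all these values.

For $\gamma=1$ it contains the sheaves $(\mathcal O(1)\oplus\mathcal O^4,\varphi)$ with $\varphi$ general. The exchanges of Lemma 4.2 change their type as follows:
$$(1,0,0,0,0)\ \longrightarrow\ (1,1,0,0,-1)\ \longrightarrow\ (2,1,0,-1,-1).$$
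Along the way, the length of $Q(F)$ takes the values $0$, $1$, $3$.

**Remark 4.7.** Suppose $k\ge2$ and $\gcd(d,\delta)>1$. The passage to a direct sum in Step 1 of Theorem 3.3 may then leave the Gieseker-semistable locus. This is why, in that case, we obtain the connectedness of $\mathcal M^n_{p(t)}$ but not that of $\mathbf M^n_{p(t)}$. The hypothesis $k<n$ is needed from Proposition 2.3 on, since the map $\theta$ requires a coordinate normal to the support.
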